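\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\renewcommand{\H}{\mathbf H}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}

\title{Finitely presented groups, the word problem and the infinite dimensional hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

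\begin{document}
\maketitle

\begin{abstract}
We construct a finitely presented group of isometries of the real hyperbolic
space $\H^\infty$ whose word problem is unsolvable, although it acts uniformly
properly, has no parabolic element, and has a compact limit set of finite
Hausdorff dimension. This group is not Hopfian, not residually finite and not
virtually torsion-free. So the theorems of Malcev and Selberg fail in infinite
dimension, even under these finiteness assumptions. The proof combines an
equivariant embedding theorem for a class of cube complexes with a way of
encoding a computation in such a complex.
\end{abstract}

\section{Introduction}

The purpose of this paper is to measure how far a discrete subgroup of
$\Isom\H^\infty$ can be from a classical Kleinian group, when both the group
and its limit set satisfy strong finiteness conditions.

Actions on $\H^\infty$ arise naturally from finite dimensional ones. Monod and
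Py \cite{MP} rescale $\H^N$ inside $\H^\infty$, and Courtois and Guilloux
\cite{CG} use this to make diverging representations converge. Much of the
classical geometry carries over: the theory of limit sets \cite{DSU}, the
stability of convex cocompact groups \cite{Xu}, the continuity of the Hausdorff
dimension for Schottky groups \cite{CG}. The space of all actions of a given
group is studied in \cite{DS}.

On the algebraic side, finite dimensional Kleinian groups obey the following
classical consequences of linearity.

\begin{theorem}[Malcev, Selberg]\label{thm:classical}
A finitely presented subgroup of $\Isom\H^N$, with $N<\infty$, is residually
finite, Hopfian and virtually torsion-free, and its word problem is solvable.
\end{theorem}

What remains of this for $N=\infty$? Some assumption is needed. Any proper
affine isometric action on a Hilbert space extends to $\H^\infty$, so that
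simple lattices in products of trees act properly on $\H^\infty$. But such
actions are parabolic, with infinite critical exponent. The real question
concerns groups whose limit set can be studied as in \cite{CG}. Our main result
is that all four conclusions fail for such groups.

\begin{theorem}\label{thm:main}
There exists a finitely presented group $G<\Isom\H^\infty$ such that:
\begin{enumerate}
\item The action is uniformly proper: for each $r$, the number of $g\in G$ with
$d(x,gx)\le r$ is bounded independently of $x\in\H^\infty$. Every element has
finite order or is loxodromic.
\item The critical exponent of $G$ is finite. The limit set of $G$ is compact
and has finite Hausdorff dimension.
\item The word problem of $G$ is unsolvable.
\item There is a surjective endomorphism of $G$ whose kernel contains an element
of prime order. In particular $G$ is not Hopfian, not residually finite, not
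virtually torsion-free, and not linear over any field.
\end{enumerate}
\end{theorem}

This group is out of reach of the limiting procedure of \cite{CG}, even if the
dimension is allowed to vary.

\begin{corollary}\label{cor:limit}
There are $o\in\H^\infty$ and $g\in G$ such that $go\ne o$, while $g$ is killed
by every representation $G\to\Isom\H^N$ with $N<\infty$. Hence the orbit map of
$G$ at $o$ is not a pointwise limit of orbit maps of representations that factor
through the groups $\Isom\H^N$.
\end{corollary}

\begin{remark}
Coulon and Osin \cite{CO} built a finitely generated group that is not
residually finite and acts uniformly properly on a Gromov hyperbolic space.
Kropholler and Vankov \cite{KV} built uncountably many such groups that are not
virtually torsion-free. More recently, hyperbolic groups that are not residually
finite have been found \cite{OAI,ST}. In Theorem \ref{thm:main} the space is
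$\H^\infty$, and the group is finitely presented with unsolvable word problem.
We know of no earlier group with this last property acting uniformly properly on
any Gromov hyperbolic space.
\end{remark}

\begin{remark}
The group $G$ cannot be convex cocompact, since it would then be hyperbolic
\cite{Xu} and its word problem would be solvable. We do not settle whether all
convex cocompact subgroups of $\Isom\H^\infty$ are linear. Nor do we obtain a
torsion-free example: our construction uses finite subgroups in an essential way.
\end{remark}

\subsection{The example of the right-angled dodecahedron}

A familiar polyhedron shows the geometry involved.

\begin{example}\label{ex:dodeca}
Cut each face of a cube in two by a segment parallel to an edge, so that the six
segments are disjoint. The result is a combinatorial dodecahedron. It can be
realized in $\H^3$ with right angles, and it is then a union of eight
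\emph{Lambert cubes}. We call the six segments the \emph{ridges}.

Now see the cube as a product of three stars with two branches, and replace them
by stars with $q$ branches. We get a \emph{chamber} made of $q^3$ cubes, with
$q$ faces along each ridge. It can still be realized, in $\H^{3q-3}$, with all
adjacent faces orthogonal, see Section \ref{sec:chamber}.
\end{example}

A \emph{Lambert complex} is a simply connected union of such chambers, glued so
that there is no short cycle around a ridge (Definition \ref{def:lambert}). The
proof of Theorem \ref{thm:main} has two independent steps:
\begin{enumerate}
\item embed every Lambert complex in $\H^\infty$;
\item build a Lambert complex, with a finitely presented group of automorphisms,
whose branching records the run of a Turing machine.
\end{enumerate}

\subsection{Embedding Lambert complexes}

For a Lambert complex $X$, let $\Aut X$ be its group of type-preserving
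automorphisms. Section \ref{sec:embedding} proves the following statement, in
which no cocompactness is assumed.

\begin{theorem}\label{thm:embedding}
Let $X$ be a Lambert complex. There are a representation
$\Aut X\to\Isom\H^\infty$ and an equivariant map from the set of chambers of $X$
to $\H^\infty$ which is injective and a quasi-isometric embedding.
\end{theorem}

The prototype is the embedding of trees of Burger, Iozzi and Monod \cite{BIM};
for polygonal complexes in finite dimension, see Desgroseilliers and Haglund
\cite{DH}. We define a kernel by composing orthogonal projections along
geodesics, in the spirit of the quasi-multiplicative maps of Bo\.zejko and
Speicher \cite{BS}. A median argument computes its signature.

\subsection{Turning computations into groups}

Let $\mathcal X$ be a finite set of \emph{variables}, each with a color in
$\{1,2,3\}$. An \emph{atom} is an element of $\mathcal X\times\Z^d$, where
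$d\geq1$. A \emph{system of triples} is a finite set $\mathcal T$ of triples of
atoms, each triple having one atom of each color. We assume that every variable
occurs in a triple. A set $E$ of atoms is \emph{closed} if no translate of a
triple of $\mathcal T$ has exactly two of its atoms in $E$. Every set of atoms
has a closure.

\begin{theorem}\label{thm:groups}
For every system of triples there are a finitely presented group $G_\emptyset$,
elements $g_{x,z}\in G_\emptyset$ given by words computable from the atom
$(x,z)$, and for each closed set $E$ a quotient $G_E$ of $G_\emptyset$, such
that:
\begin{enumerate}
\item $G_E$ acts on a Lambert complex, preserving types and freely on chambers.
\item The image of $g_{x,z}$ in $G_E$ is trivial if $(x,z)\in E$, and has prime
order otherwise.
\item $G_{E+z}\simeq G_E$ for $z\in\Z^d$. If $E\subset E'$, then
$G_\emptyset\to G_{E'}$ factors through $G_E$.
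\item If $E$ is the closure of a finite set, then $G_E$ is finitely presented.
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:groups}. Branching over a product of three
graphs to get finitely presented kernels is Brady's method \cite{Brady}, and we
use the branch locus of Lodha \cite{Lodha} and Kropholler \cite{Kro}. Brady,
Clay and Dani \cite{BCD} showed that such kernels can have infinitely many
conjugacy classes of finite subgroups. The idea of letting the branching depend
on the height comes from Leary \cite{Leary}; it is also used in \cite{KV}. The
new feature here is that finite subgroups at different heights overlap, so that
killing two of them can kill a third. Finitely many relations thus start an
infinite cascade. In Section \ref{sec:proof} we make this cascade run a Turing
machine.

\section{Kernels, modular graphs and cube complexes}

This section collects the known results that we use.

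\subsection{Kernels of hyperbolic type}\label{sec:kernels}

Our Lorentzian forms have one positive direction. A vector $\xi$ is
\emph{timelike} if $\langle\xi,\xi\rangle>0$, and then
$|\xi|=\langle\xi,\xi\rangle^{1/2}$. In finite dimension, a subspace containing
a timelike vector is nondegenerate, with negative definite orthogonal
complement. The orthogonal projection onto it induces the nearest point
projection of hyperbolic space. It preserves the future cone, and multiplies
$|\xi|$ by the hyperbolic cosine of the distance moved.

Let $(\xi_y)_{y\in Y}$ be a countable family of future unit vectors in a
Lorentzian space of any dimension. Then
$\beta(y,y')=\langle\xi_y,\xi_{y'}\rangle$ is a kernel of hyperbolic type. By
\cite[Theorem 3.4]{MP}, there is a map $f:Y\to\H^\infty$ with
$\cosh d(f(y),f(y'))=\beta(y,y')$, equivariant for a representation of the group
of permutations preserving $\beta$.

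\subsection{Modular graphs}

A connected graph is \emph{modular} if any three vertices have a \emph{median},
that is, a vertex lying on a geodesic between any two of them. Modular graphs
are the bipartite weakly modular graphs. So the local-to-global theorem of
Chalopin, Chepoi, Hirai and Osajda gives:

\begin{theorem}[{\cite[Theorem 3.1]{CCHO}}]\label{thm:ccho}
Let $\mathcal H$ be a connected bipartite graph which becomes simply connected
when all its $4$-cycles are filled. If any three vertices at pairwise distance
$2$ have a common neighbor, then $\mathcal H$ is modular.
\end{theorem}

\subsection{Cube complexes and Morse functions}

A simply connected cube complex with flag links is CAT(0). In such a complex, a
connected subcomplex with full links is convex, and three pairwise intersecting
convex subcomplexes have a common point (Helly property).

A \emph{Morse function} is a real function which is affine on cubes and
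nonconstant on edges. The \emph{ascending link} of a vertex is the subcomplex of
the link spanned by the directions in which the function increases. For us,
``simply connected'' includes nonempty and connected.

\begin{theorem}[\cite{BB,Renz}]\label{thm:morse}
Let $\Gamma$ act properly and cocompactly on a CAT(0) cube complex $X$, and let
$\varphi:\Gamma\to\Z^d$ be surjective. Assume that for each nonzero linear form
$\chi$ on $\R^d$ there is a Morse function $F$, with
$F(gx)=F(x)+\chi(\varphi(g))$, whose ascending links are simply connected. Then
$\ker\varphi$ is finitely presented.
\end{theorem}

Indeed, the Morse lemma of \cite{BB} shows that the subcomplexes spanned by the
vertices with $F\ge r$ are simply connected. So every $\chi\circ\varphi$ lies in
the invariant $\Sigma^2(\Gamma)$; see \cite[Section 1]{WZ} for this formulation.
By Renz's theorem \cite{Renz}, the kernel is then finitely presented.

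\section{Lambert complexes in $\H^\infty$}\label{sec:embedding}

Throughout, $\Q$ is a set of $q\ge3$ \emph{labels}, and indices $i$ belong to
$\Z/3$.

\subsection{The chamber}\label{sec:chamber}

Let $\St$ be the star with center $*$ and set of leaves $\Q$. The \emph{model
chamber} is $C=\St^3$. Its \emph{mirrors} are the sets
$$m_i(a,b)=\{y\in C\mid y_i=a,\ y_{i+1}\in[*,b]\},\qquad a,b\in\Q .$$
Two distinct mirrors meet in exactly two cases:
\begin{itemize}
\item $m_i(a,b)$ and $m_i(a,b')$ meet along the \emph{ridge}
$\{y_i=a,\ y_{i+1}=*\}$;
\item $m_i(a,b)$ and $m_{i+1}(b,c)$ meet along the \emph{side}
$\{y_i=a,\ y_{i+1}=b,\ y_{i+2}\in[*,c]\}$.
\end{itemize}
Pairwise intersecting mirrors have a common point. The \emph{strata} of $C$ are
$C$ and the nonempty intersections of mirrors. Those of dimension $0$ are the
\emph{corners} $(a,b,c)\in\Q^3$ and the \emph{tips}, which are the leaves of the
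ridges. The strata containing a corner form a Boolean lattice, whose Hasse graph
is a cube. Those containing a tip form a lattice whose Hasse graph is the
product of $K_{2,q}$ with an edge. Both graphs are modular.

Choose unit vectors $u_a\in\R^{q-1}$, for $a\in\Q$, with
$u_a\cdot u_b=-1/(q-1)$ when $a\ne b$. Let $\alpha>1$ satisfy
$\alpha^2(\alpha^2-1)=q-1$. Let $V$ be the space of vectors
$\xi=(t,\xi_0,\xi_1,\xi_2)\in\R\oplus(\R^{q-1})^3$, with the form
$t^2-\sum\|\xi_i\|^2$. To the mirror $m=m_i(a,b)$ we attach the subspace
$$V_m=\{\xi\mid \xi_i=ru_a,\ \xi_{i+1}=su_b,\ t=\alpha r+s/\alpha
\text{ for some }r,s\in\R\}.$$
For a stratum $\sigma$, put $V_\sigma=\bigcap_{m\supset\sigma}V_m$, with
$V_C=V$.

\begin{lemma}\label{lem:proj}
Each $V_\sigma$ contains a timelike vector, and the orthogonal projections
satisfy $P_\sigma P_\tau=P_{\sigma\cap\tau}$ whenever $\sigma$ meets $\tau$. If
two mirrors $m,m'$ are disjoint, then $V_m\cap V_{m'}$ is negative definite.
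\end{lemma}

\begin{proof}
By symmetry take $m=m_0(a,b)$. The space $V_m$ contains the timelike vector
$(\alpha,u_a,0,0)$.

Let $m'=m_0(a,b')$ with $b'\ne b$. Then $V_m\cap V_{m'}$ is the subspace
$\{s=0\}$ of $V_m$. It does not depend on $b,b'$, and it contains the same
timelike vector. Its orthogonal complement in $V_m$ is spanned by
$w_b=(t_0,\alpha t_0u_a,u_b,0)$, where $t_0=-1/(\alpha(\alpha^2-1))$. We have
$$\langle w_b,w_{b'}\rangle=-\frac1{\alpha^2(\alpha^2-1)}+\frac1{q-1}=0 .$$
So $P_mP_{m'}$ is the projection attached to the ridge.

Let $m'=m_1(b,c)$. Put $n=(1,\alpha u_a,u_b/\alpha,0)$ and
$n'=(1,0,\alpha u_b,u_c/\alpha)$. Let $W_0,W_1,W_2$ be the orthogonal
complements of $u_a,u_b,u_c$ in the three factors $\R^{q-1}$. Then
$$V_m^\perp=\R n\oplus W_0\oplus W_1,\qquad
V_{m'}^\perp=\R n'\oplus W_1\oplus W_2 .$$
The five summands that occur are mutually orthogonal, so $P_m$ and $P_{m'}$
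commute.

Hence $\prod_{m\supset\sigma}P_m$ is the orthogonal projection onto $V_\sigma$,
and it sends timelike vectors to timelike vectors. A mirror containing
$\sigma\cap\tau$ contains $\sigma$, or contains $\tau$, or contains the common
ridge of two such mirrors. The product formula follows.

Finally consider disjoint mirrors. For $m'=m_0(a',b')$ with $a'\ne a$, a vector
of $V_m\cap V_{m'}$ has $\xi_0=0$, so $|t|=\|\xi_1\|/\alpha$. For $m'=m_1(b',c)$
with $b'\ne b$, it has $\xi_1=0$, so $|t|=\|\xi_2\|/\alpha$. As $\alpha>1$, both
intersections are negative definite.
\end{proof}

\begin{lemma}\label{lem:expand}
There is $\kappa>1$ with the following property. If $\sigma_0,\dots,\sigma_7$
are strata of $C$ without a common point and $\xi\in V_{\sigma_0}$ is timelike,
then $|P_{\sigma_7}\cdots P_{\sigma_1}\xi|\ge\kappa|\xi|$.
\end{lemma}

\begin{proof}
There are finitely many such sequences. If no $\kappa$ works for one of them,
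there are points of hyperbolic space whose distances to the eight subspaces all
tend to $0$. A limit point in the closed Klein ball gives a nonzero
$\xi\in\bigcap_jV_{\sigma_j}$ with $\langle\xi,\xi\rangle\ge0$. By Lemma
\ref{lem:proj}, the mirrors containing at least one $\sigma_j$ meet pairwise.
They have a common point, which lies in every $\sigma_j$. This is a
contradiction.
\end{proof}

\subsection{Lambert complexes and their strata}

An \emph{incidence graph} will be a bipartite graph of girth at least $8$, whose
vertices are called \emph{lines} and \emph{points}. Each point has a label, and
each line is adjacent to exactly one point of each label. A subgraph is
\emph{saturated} if it contains all the edges at each of its lines, and contains
every line adjacent to two of its points.

\begin{definition}\label{def:lambert}
A \emph{Lambert complex} is a simply connected cube complex $X$ of bounded
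valence, which is the union of its $3$-cubes, with a \emph{type map}
$\theta:X\to C$ sending cubes isomorphically to cubes. The directions at a vertex
$v$ are numbered by the coordinate of $C$ that varies, and the link of $v$ must
be as follows.
\begin{enumerate}
\item If $\theta(v)=(*,*,*)$, then $\theta$ is an isomorphism of links.
\item If $\theta(v)$ is the center of a ridge $\{y_i=a,\ y_{i+1}=*\}$, the link
is a join $\Delta*\Q$. Here $\Delta$ is an incidence graph whose lines are the
directions $i$ and whose points are the directions $i+1$, and $\Q$ is the set of
directions $i+2$.
\item If $\theta(v)$ is a tip of this ridge, the link is obtained from such a
graph $\Delta$ by coning off saturated subgraphs. The cone vertices are the
directions $i+2$.
\item If $\theta(v)$ is a corner, the link is a flag complex.
\end{enumerate}
\end{definition}

All these links are flag, so $X$ is CAT(0). A \emph{chamber} is the union of the
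cubes at a vertex over $(*,*,*)$. It is mapped isomorphically onto $C$. A
\emph{stratum} of $X$ is the preimage, in some chamber, of a stratum of $C$.
Strata are products of trees. Their links are joins, hence are full in the
$3$-colored links of $X$. So strata are convex.

The smallest stratum containing a point does not depend on the chamber used. For
a side or a vertex this is clear. For a ridge or a mirror, the cell carrying the
point contains the center of a ridge, and condition 2 determines the stratum.
Any other point lies in only one chamber. So the intersection of two strata is a
union of strata.

The strata through a corner correspond to the simplices of its link. Through a
tip $v$, the ridges are the cone vertices and the sides are the points of
$\Delta$. Describe a stratum through $v$ by the ridges and sides through $v$
that it contains. Then:
\begin{itemize}
\item a mirror is either a cone vertex with one adjacent point, or the set of
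points of a line;
\item a chamber is a cone vertex with the points of one adjacent line.
\end{itemize}

\begin{lemma}\label{lem:meet}
A nonempty intersection of two strata is a stratum.
\end{lemma}

\begin{proof}
Two lines have at most one common point. So, by the description above, two
strata through a corner or a tip $v$ have a largest common substratum through
$v$. It follows that distinct maximal strata of the intersection are disjoint,
since otherwise they would share a corner or a tip. But the intersection is
convex, hence connected.
\end{proof}

Let $\mathcal H$ be the graph whose vertices are the strata of $X$, two strata
being adjacent when one has codimension $1$ in the other. It is bipartite and
quasi-isometric to $X$. By Lemma \ref{lem:meet}, each $4$-cycle has the form
\begin{equation}\label{eq:square}
\tau\cap\tau'\ \subset\ \tau,\tau'\ \subset\ \upsilon .
\end{equation}

\begin{proposition}\label{prop:modular}
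The graph $\mathcal H$ is modular.
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:ccho}. The strata are contractible and are closed
under nonempty intersection. By the nerve lemma, their order complex is homotopy
equivalent to $X$, so it is simply connected. Any two maximal chains between two
given strata are homotopic through $4$-cycles, as one sees in the two lattices of
Section \ref{sec:chamber}. So $\mathcal H$ becomes simply connected when its
$4$-cycles are filled.

Three vertices at pairwise distance $2$ either have a common neighbor, or are
alternate vertices of a $6$-cycle without chord. Consider such a cycle, and
count the local minima of the dimension along it.

\emph{One minimum.} The cycle lies in the interval between a stratum of dimension
$0$ and a chamber. The graph of this interval is modular, and a median is a
common neighbor.

\emph{Two minima.} The minima $\sigma,\sigma'$ lie in both maxima $\tau,\tau'$.
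Up to symmetry, the dimensions of $\sigma,\sigma',\tau,\tau'$ are either
$k,k,k+1,k+2$ or $k,k-1,k+1,k+1$. By Lemma \ref{lem:meet} we get
$\tau\subset\tau'$ in the first case, and $\sigma'\subset\tau\cap\tau'=\sigma$ in
the second. Either way the cycle has a chord, which is excluded.

\emph{Three minima.} We have three strata $\tau_j$ of dimension $k+1$, whose
pairwise intersections are three distinct strata $\sigma_j$ of dimension $k$. By
the Helly property, the $\tau_j$ intersect in a stratum $\mu$, and $\dim\mu<k$.

If $k=2$, then $\mu$ is a ridge or a side. Around a ridge, the chambers and the
mirrors are the lines and the points of an incidence graph, which has no
$6$-cycle. Around a side the mirrors have only two types, whereas the $\sigma_j$
must have three distinct types. So this case does not occur.

If $k=1$, then $\mu$ is a common neighbor of the $\sigma_j$, and it remains to
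find a chamber containing the $\tau_j$. At a corner, the flag condition gives
one. At a tip, two cone vertices never lie in a common mirror, and three points
cannot be pairwise joined by distinct lines. So the $\sigma_j$ are a cone vertex
and two adjacent points, which lie on a line. By saturation this line is adjacent
to the cone vertex, and we get the chamber.
\end{proof}

\subsection{The kernel}

For a stratum $\sigma$ of $X$, write $V_\sigma=V_{\theta(\sigma)}$ and
$P_\sigma=P_{\theta(\sigma)}$. Given a geodesic
$\sigma=\sigma_0,\dots,\sigma_n=\tau$ in $\mathcal H$, set
$$P_{\sigma\to\tau}=P_{\sigma_n}\cdots P_{\sigma_0}:V_\sigma\to V_\tau .$$
This does not depend on the geodesic. Indeed, in a modular graph two geodesics
with the same ends are related by moves across $4$-cycles: take a median of
$\sigma$ and the two penultimate vertices, and argue by induction. Moreover, by
Lemma \ref{lem:proj}, any three consecutive vertices of the cycle
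\eqref{eq:square} give the same product $P_{\tau\cap\tau'}$.

Let $\mathcal V=\bigoplus_\sigma V_\sigma$ be the algebraic direct sum over all
strata of $X$. Write $\xi^\sigma$ for the copy of $\xi\in V_\sigma$. Since
projections are self-adjoint, the formula
$$\Phi(\xi^\sigma,\eta^\tau)=\langle P_{\sigma\to\tau}\xi,\eta\rangle$$
defines a symmetric bilinear form on $\mathcal V$. It is invariant under
$\Aut X$.

\begin{proposition}\label{prop:signature}
Modulo its radical, the form $\Phi$ is Lorentzian.
\end{proposition}

\begin{proof}
Let $\sigma,\sigma'$ be adjacent and let $\xi\in V_\sigma\cap V_{\sigma'}$. For
any $\tau$, one of $\sigma,\sigma'$ lies on a geodesic from the other to $\tau$.
So $\xi^\sigma-\xi^{\sigma'}$ belongs to the radical.

Fix a stratum $\omega$. For each $\sigma$, let $I_\sigma\subset V_\sigma$ be the
intersection of the kernels of the $P_{\sigma'}$, where $\sigma'$ runs over the
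neighbors of $\sigma$ closer to $\omega$. Thus $I_\omega=V_\omega$ is
Lorentzian. For $\sigma\ne\omega$, the space $I_\sigma$ is the orthogonal
complement in $V_\sigma$ of the sum of the spaces $V_\sigma\cap V_{\sigma'}$.
This sum contains a timelike vector, so $I_\sigma$ is a negative definite
supplement to it. By induction on the distance to $\omega$, the spaces $I_\sigma$
span $\mathcal V$ modulo the radical.

It remains to see that they are mutually orthogonal. Let $\sigma\ne\tau$, with
$d(\omega,\tau)\le d(\omega,\sigma)$. A median of $\omega,\sigma,\tau$ cannot be
$\sigma$. The first step from $\sigma$ toward it is a neighbor $\sigma'$ closer
to both $\omega$ and $\tau$. So
$P_{\sigma\to\tau}=P_{\sigma'\to\tau}P_{\sigma'}$ vanishes on $I_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Let $e=(1,0,0,0)$. For chambers $\sigma,\tau$, put
$\beta(\sigma,\tau)=\Phi(e^\sigma,e^\tau)$. The vector $P_{\sigma\to\tau}e$ is
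future timelike, so
$$\beta(\sigma,\tau)\ge|P_{\sigma\to\tau}e|\ge1 .$$
By Proposition \ref{prop:signature} and Section \ref{sec:kernels}, there is an
equivariant map $f$ to $\H^\infty$ with
$\cosh d(f(\sigma),f(\tau))=\beta(\sigma,\tau)$. No space $V_m$ contains $e$. So
for $\sigma\ne\tau$ the first projection increases the norm, and $f$ is
injective.

Two strata with a common point are at distance at most $6$ in $\mathcal H$. So
$\beta$ takes finitely many values on intersecting chambers, and $f$ is
Lipschitz. For the same reason, eight consecutive vertices of a geodesic have no
common point. Neither have their types. Indeed, consecutive strata are nested and
$\theta$ is injective on each, so a common point of the types would lift to the
same point in all eight strata. Lemma \ref{lem:expand} now gives
$$\cosh d(f(\sigma),f(\tau))\ge
\kappa^{\lfloor d_{\mathcal H}(\sigma,\tau)/7\rfloor}.$$
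So $f$ is a quasi-isometric embedding.
\end{proof}

\section{From systems of triples to Lambert complexes}\label{sec:groups}

We fix a system of triples $\mathcal T$ and prove Theorem \ref{thm:groups}.

\subsection{A compact cube complex}

\subsubsection{A linear code}

Let $p$ be a large prime, to be fixed below, and let
$\epsilon_1,\dots,\epsilon_6$ be the basis of $\F_p^6$. Put
$$K=\{(u,u,v,v,w,w)\in\F_p^6\mid u+v+w=0\}.$$
For $j=1,2,3$, let $k_j$ be a nonzero vector of $K$ whose $j$-th pair of
coordinates vanishes. Any two of the $k_j$ span $K$. For a variable $x$ of color
$j$, write $k_x=k_j$, and let $S(x)$ be its support, which has four elements and
does not depend on $p$. We will use three evident facts.
\begin{enumerate}
\item[(K1)] The sum of the coordinates vanishes on $K$.
\item[(K2)] $K\cap\F_p^S=0$ if $|S|=2$, and $K\cap\F_p^{S(x)}=\F_pk_x$.
\item[(K3)] If $|S|=2$ or $S=S(x)$, no vector of $K$ has exactly one nonzero
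coordinate outside $S$.
\end{enumerate}

\subsubsection{Three graphs}

Take as labels $\Q=\Q_0\sqcup\mathcal T$, where $|\Q_0|=4d+1$. Let
$e_1,\dots,e_d$ be the basis of $\Z^d$. Let $\mathcal F$ be the set of maps
$\lambda:\Q\to\{0,\pm e_1,\dots,\pm e_d\}$ that take each value $\pm e_j$ at
least twice on $\Q_0$. Fix $\lambda_0\in\mathcal F$.

We define three connected bipartite graphs $\Theta_i$, with vertex classes $A_i$
and $B_i$. The vertices of $A_i$ carry labels, and each $b\in B_i$ has exactly
one neighbor of each label. Each edge, oriented from $A_i$ to $B_i$, has a
\emph{slope} in $\Z^d$.
\begin{itemize}
\item $A_0=A_1=\Q$, $B_0=\{1,\dots,6\}\times\mathcal F$ and $B_1=\mathcal F$. The
graphs $\Theta_0$ and $\Theta_1$ are complete bipartite. The edge from $\ell$ to
$(s,\lambda)$, or to $\lambda$, has slope $\lambda(\ell)$.
\item Let $J=\mathcal X\sqcup\{0\}$ and $A_2=\Q\times J$. The set $B_2$ consists
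of the variables and of all $(S,\lambda,j)$, where $S\subset\{1,\dots,6\}$ has two
elements, $\lambda\in\mathcal F$ and $j\in J$. The vertex $(S,\lambda,j)$ is
joined to $(\ell,j)$ with slope $\lambda(\ell)$. A variable $x$ is joined to
$(\ell,0)$ with slope $z$ if $\ell$ is a triple containing $(x,z)$. For every
other label $\ell$, it is joined to $(\ell,x)$ with slope $\lambda_0(\ell)$.
\end{itemize}
For $b=(s,\lambda)\in B_0$ put $s(b)=s$, and put $s(b)=1$ on $B_1\cup B_2$. For
$b=(S,\lambda,j)$ put $S(b)=S$.

The slopes define a $\Z^d$-cover $\hat\Theta_2$ of $\Theta_2$, whose vertices
include the atoms. By construction, the atoms adjacent to $((\ell,0),z)$, for
$\ell\in\mathcal T$, form the translate of $\ell$ by $z$. Any other vertex is
adjacent to at most one atom.

\subsubsection{The complex}

Let $Z\subset\Theta_0\times\Theta_1\times\Theta_2$ be the union of the products
of closed stars
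$$\St(b_0)\times\St(b_1)\times\St(b_2),\qquad b_i\in B_i,\quad
s(b_0)\in S(b_2).$$
It is compact and connected. Sending $B_i$ to $*$ and each vertex of $A_i$ to its
label defines a type map $\theta:Z\to C$. The slopes define a homomorphism
$\pi_1Z\to\Z^d$. It is onto, because two elements of $\mathcal F$ can differ at a
single label, by $e_j$. Let $\hat Z$ be the corresponding cover. Its vertices are
written $v=(v_0,v_1,v_2;z)$.

Let $\mathcal R\subset\hat Z$ be the preimage of the ridges. A vertex $v$ of
$\mathcal R$ has a unique \emph{index} $i$, for which $v_i\in A_i$ and
$v_{i+1}\in B_{i+1}$. It is a ridge center if $v_{i+2}\in B_{i+2}$, and a tip
otherwise. The part of $\mathcal R$ of index $0$ consists of finitely many
disjoint copies of $\hat\Theta_2$, one for each $(v_0,v_1)$.

The directions $i$ at $v$ form a subset $D_v\subset B_i$. With the directions
$i+1$, they span the complete bipartite graph $D_v*\Q$. The open star of $v$,
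minus $\mathcal R$, retracts onto a copy of this graph. Put $S_v=s(D_v)$. Then:
\begin{itemize}
\item In index $1$ or $2$, we have $S_v=\{1\}$, and $D_v=D_w$ for adjacent
vertices $v,w$ of $\mathcal R$.
\item In index $0$, we have $D_v=\{b\in B_0\mid s(b)\in S_v\}$, with
$S_v=\{1,\dots,6\}$ at a tip and $S_v=S(v_2)$ at a ridge center.
\end{itemize}

\subsection{Branching along the ridges}

Choose an injection $\iota:(B_0\sqcup B_1\sqcup B_2)\times\Q\to\N$, and take $p$
larger than the sum of all the numbers $2^{\iota(b,\ell)}$. Give the edge from
$b$ to $\ell$ in $D_v*\Q$ the weight $2^{\iota(b,\ell)}\epsilon_{s(b)}$. Summing
the weights, with signs, along loops defines the \emph{holonomy}
$\psi_v:\pi_1(D_v*\Q)\to\F_p^{S_v}$. A signed sum of distinct powers of $2$ is not
zero. Therefore:
\begin{enumerate}
\item[(H1)] The holonomy of a simple cycle has nonzero coordinate sum.
\item[(H2)] Let $D\subset D_v$ be such that $s$ takes each of its values on $D$ at
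least twice, and let $\Q'\subset\Q$ have at least two elements. Then the holonomy
of $D*\Q'$ has image $\F_p^{s(D)}$.
\end{enumerate}

Now let $E$ be a closed set of atoms. For $v$ of index $0$, let $K_v\subset K$ be
spanned by the vectors $k_x$, for the atoms $(x,z)\in E$ which are equal or
adjacent to $v$ in its copy of $\hat\Theta_2$. In the other indices put $K_v=0$.
Define
$$R_v=\F_p^{S_v}/K_v,$$
and let $\Delta_v$ be the connected $R_v$-cover of $D_v*\Q$ given by $\psi_v$.

\begin{lemma}\label{lem:compatible}
If a tip $v$ and a ridge center $w$ are adjacent in $\mathcal R$, then
$K_v\cap\F_p^{S_w}=K_w$. So each component of the preimage of $D_w*\Q$ in
$\Delta_v$ is isomorphic to $\Delta_w$, as a cover.
\end{lemma}

\begin{proof}
Only index $0$ matters. If $w$ is not an atom, both sides vanish by (K2). Let $w$
be the atom $(x,z)$. Then $k_x\in K_v$ if and only if $w\in E$, or two other atoms
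adjacent to $v$ lie in $E$. In the second case $w\in E$ also, because $E$ is
closed. We conclude by (K2).
\end{proof}

Over the open star of $v\in\mathcal R$, consider the $R_v$-cover branched along
$\mathcal R$. It is the cone on a complex $L_v$. At a ridge center,
$L_v=\Delta_v*\Q$. At a tip, $L_v$ is obtained from $\Delta_v$ by coning off the
components in Lemma \ref{lem:compatible}, for each neighbor $w$ of $v$ in
$\mathcal R$. For $v\notin\mathcal R$, let $R_v$ be trivial and let $L_v$ be the
link in $\hat Z$.

\begin{lemma}\label{lem:links}
The complexes $L_v$ satisfy the conditions of Definition \ref{def:lambert}.
\end{lemma}

\begin{proof}
Conditions 1 and 4 are clear from the definition of $Z$. A cycle of length at
most $6$ in $\Delta_v$ would project to a closed path without backtracking in a
simple bipartite graph. Being so short, this path is a simple cycle. Its holonomy
lies in $K$, which contradicts (H1) and (K1). So $\Delta_v$ is an incidence graph.

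It remains to check that a component of the preimage of $D_w*\Q$ is saturated. It
contains all the edges at its lines. It also contains every line over $D_w$
adjacent to one of its points. Suppose that a line over $b\notin D_w$ has two
points in it, with labels $\ell\ne\ell'$. Then the index is $0$, we have
$s(b)\notin S_w$, and
$$\bigl(2^{\iota(b,\ell)}-2^{\iota(b,\ell')}\bigr)\epsilon_{s(b)}\in
\F_p^{S_w}+K .$$
This contradicts (K3).
\end{proof}

A nonempty intersection of two open vertex stars is the open star of a cell. If
this cell is an edge of $\mathcal R$, the two branched covers agree there by Lemma
\ref{lem:compatible}. Otherwise the intersection is contractible and misses
$\mathcal R$, and both covers are trivial over it. So these covers are the charts
of an orbihedron structure on $\hat Z$, that is, the local developments of a
complex of groups \cite{Hae}. Their links are flag, so the complex of groups is
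nonpositively curved. Such a complex of groups is developable
\cite[Theorem III.$\mathcal C$.4.17]{BH}.

Thus its fundamental group $G_E$ acts on a simply connected cube complex $X_E$,
with quotient $\hat Z$, vertex stabilizers $R_v$ and links $L_v$. By Lemma
\ref{lem:links}, $X_E$ is a Lambert complex. As the graphs $\Delta_v$ are
connected, van Kampen's theorem gives
\begin{equation}\label{eq:presentation}
G_E=\pi_1(\hat Z\setminus\mathcal R)\big/
\bigl\langle\!\bigl\langle\,\psi_v^{-1}(K_v),\ v\in\mathcal R\,
\bigr\rangle\!\bigr\rangle .
\end{equation}

\subsection{Finite presentation of $G_\emptyset$}

For $E=\emptyset$ the orbihedron structure descends to $Z$. So a group $\Gamma$
acts properly and cocompactly on $X_\emptyset$, and we have an exact sequence
$$1\to G_\emptyset\to\Gamma\xrightarrow{\varphi}\Z^d\to1 .$$

\begin{proposition}\label{prop:fp}
The group $G_\emptyset$ is finitely presented.
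\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:morse}. Fix $\chi\ne0$. At a vertex over
$(v_0,v_1,v_2;z)$, put $F=\chi(z)+\eta\,\#\{i\mid v_i\in B_i\}$. For small
$\eta>0$ this extends to a Morse function, which increases along every edge where
$\chi(z)$ increases. By the definition of $\mathcal F$, there are at least two
ascending edges:
\begin{itemize}
\item from each vertex of each graph $\Theta_i$;
\item from each vertex of $A_0$ toward each value of $s$;
\item from each vertex of $A_2$ toward each two-element value of $S$.
\end{itemize}
We mark ascending parts by $\uparrow$. Recall that the join of a nonempty set
with a connected complex is simply connected.

\emph{Centers of chambers.} The ascending link is a join of three nonempty sets.

\emph{Corners.} It is the join of $B_1^\uparrow$ with the graph of the relation
$s(b_0)\in S(b_2)$ on $B_0^\uparrow\cup B_2^\uparrow$. All values of $s$ and all
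pairs $S$ occur, so this graph is connected.

\emph{Ridge centers, and tips of index $1$ or $2$.} By (H2), the graph
$\Delta_v^\uparrow$ is connected. The ascending link is its join with a nonempty
set.

\emph{Tips of index $0$.} For $S\subset\{1,\dots,6\}$, let $Y_S$ be the graph
$\{b\in B_0^\uparrow\mid s(b)\in S\}*\Q^\uparrow$. Let $\Pi_S$ be its fundamental
group, based at a fixed vertex of $\Q^\uparrow$, and put
$\Pi=\Pi_{\{1,\dots,6\}}$. By (H2), $\psi_v(\Pi_S)=\F_p^S$. So $\Delta_v^\uparrow$
is connected, with fundamental group $\Pi\cap\ker\psi_v$. Moreover, the ascending
link is obtained from $\Delta_v^\uparrow$ by coning off each component of the
preimage of $Y_{S(b)}$, for every $b\in B_2^\uparrow$. All two-element sets $S$
occur in this way.

Let $\bar\Pi$ be the quotient of $\Pi$ by the normal closure of the groups
$\Pi_S\cap\ker\psi_v$ with $|S|=2$. It is enough to show that $\psi_v$ is
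injective on $\bar\Pi$. In $\bar\Pi$, each $\Pi_{\{s\}}$ becomes cyclic of order
$p$. Each $\Pi_{\{s,s'\}}$ becomes $\F_p^2$, generated by the images of
$\Pi_{\{s\}}$ and $\Pi_{\{s'\}}$. The graphs $Y_{\{1,s\}}$ cover
$Y_{\{1,\dots,6\}}$ and meet pairwise in the connected graph $Y_{\{1\}}$. So the
groups $\Pi_{\{1,s\}}$ generate $\Pi$. Hence $\bar\Pi$ is generated by six
commuting elements of order $p$. It maps onto $\F_p^6$, so this map is an
isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{thm:groups}}

Point 1 holds for the action on $X_E$, since centers of chambers have trivial
stabilizers.

By \eqref{eq:presentation}, $G_E$ is the quotient of $G_\emptyset$ by the normal
closure of the subgroups $K_v$ of the vertex stabilizers. Equivalently, for each
atom $(x,z)\in E$ we kill the element $k_x$ in the stabilizers of the vertices
over $(v_0,v_1,x;z)$, where $v_0\in A_0$ and $v_1\in B_1$. This amounts to finitely
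many relations for each atom. The translation of $\hat Z$ by $z$ carries the
orbihedron of $E$ to that of $E+z$. This proves point 3.

For each variable $x$, fix a vertex of $X_\emptyset$ over some $(v_0,v_1,x;0)$ of
index $0$, and let $g_x$ be the element $k_x$ of its stabilizer. Choose
$t_j\in\Gamma$ with $\varphi(t_j)=e_j$, and put
$$g_{x,z}=t^zg_x(t^z)^{-1},\qquad t^z=t_1^{z_1}\cdots t_d^{z_d}.$$
The conjugations by the $t_j^{\pm1}$ are finitely many automorphisms of the
finitely generated group $G_\emptyset$. So a word for $g_{x,z}$ can be computed
from $(x,z)$. This element is $k_x$ in the stabilizer of a vertex over
$v=(v_0,v_1,x;z)$. As $R_v$ injects in $G_E$, we get point 2.

Finally let $E$ be the closure of a finite set $E_0$. Let $G'$ be the quotient of
$G_\emptyset$ by the relations of the atoms of $E_0$. It is finitely presented by
Proposition \ref{prop:fp}. Consider the set of atoms all of whose relations hold
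in $G'$. This set is closed. Indeed, in each copy of $\hat\Theta_2$, the three
atoms of a translate of a triple are adjacent to a common tip. In the stabilizer
of that tip, any two of $k_1,k_2,k_3$ generate a group containing the third. So
the set contains $E$, and $G'=G_E$. This proves point 4. \qed

\section{A group with unsolvable word problem}\label{sec:proof}

\subsection{Running a Turing machine}

\begin{lemma}\label{lem:turing}
There is a system of triples in $\Z^3$, and a finite set of atoms whose closure
$E$ is not recursive and satisfies $E+e_3\subsetneq E$.
\end{lemma}

\begin{proof}
We first use finitely many predicates on $\Z^3$ and finitely many translation
invariant deduction rules. Let $\mathcal N\subset\N$ be recursively enumerable and
not recursive. Take a Turing machine which, started on a blank tape, eventually
marks the cell $n$ if and only if $n\in\mathcal N$. See it as a cellular automaton
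with local rule $\phi$ of radius $1$.

We use one predicate for each state of a cell, and four more predicates
$\mathsf O,\mathsf L,\mathsf R,\mathsf M$. The only axiom is $\mathsf O(0)$. The
rules are:
\begin{align*}
\mathsf O(z)&\Rightarrow \mathsf{start}(z),\ \mathsf L(z-e_1),\ \mathsf R(z+e_1),\
\mathsf O(z+e_3),\\
\mathsf L(z)&\Rightarrow\mathsf{blank}(z),\ \mathsf L(z-e_1),\\
\mathsf R(z)&\Rightarrow\mathsf{blank}(z),\ \mathsf R(z+e_1),\\
\mathsf a(z-e_1)\wedge\mathsf b(z)\wedge\mathsf c(z+e_1)&\Rightarrow
\phi(\mathsf a,\mathsf b,\mathsf c)(z+e_2),\\
\mathsf a(z)&\Rightarrow\mathsf M(z)\quad\text{for each marked state }\mathsf a,\\
\mathsf M(z)&\Rightarrow\mathsf M(z-e_2).
\end{align*}
They draw the space-time diagram of the machine in each plane $z_3=0,1,2,\dots$,
and copy the marks back to time $0$. So $\mathsf M(ne_1)$ is derivable exactly
when $n\in\mathcal N$. By repeating premises and adding auxiliary predicates, we
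may write every rule in the form
$$w:\qquad\mathsf P(z+u)\wedge\mathsf P'(z+u')\Rightarrow\mathsf P''(z).$$

Now introduce one variable of each color for each predicate and for each rule. For
each rule $w$ and each ordering $(i,j,k)$ of the colors, take the triples
$$\{(\mathsf P_i,u),(\mathsf P'_j,u'),(w_k,0)\},\qquad
\{(w_i,0),(w_j,0),(\mathsf P''_k,0)\}.$$
Let $E$ consist of the atoms $(\mathsf P_i,z)$ such that $\mathsf P(z)$ is
derivable, and of the atoms $(w_i,z)$ such that both premises of $w$ at $z$ are
derivable. If both premises are derivable, the translates by $z$ of these triples
lie in $E$. Otherwise each has at most one atom in $E$. So $E$ is closed. By
induction on derivations, it is the closure of the three atoms $(\mathsf O_i,0)$.

The set $E$ is not recursive, since $\mathcal N$ is not. It contains the atoms
$(\mathsf O_i,e_3)$, so $E+e_3\subset E$. The inclusion is strict because $E$ lies
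in $\{z_3\ge0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and its corollary}

Let $G=G_E$, with $E$ as in Lemma \ref{lem:turing}. By Theorem \ref{thm:groups},
$G$ is finitely presented, and a solution of its word problem would decide
membership in $E$. This proves point 3.

The map $G\simeq G_{E+e_3}\to G_E=G$ is onto. For an atom $(x,z)$ in
$E\setminus(E+e_3)$, its kernel contains the element $g=g_{x,z}$, which has prime
order. A surjective endomorphism of a finitely generated group permutes the
homomorphisms to any given finite group. So $g$ dies in every finite quotient of
$G$. By Malcev's theorem, it dies in every finite dimensional linear
representation. This proves point 4.

Theorem \ref{thm:embedding}, applied to $X_E$, gives an action of $G$ on
$\H^\infty$. Let $Y$ be the image of the set of chambers, and let $o\in Y$. The
action on $Y$ is free. So $G$ embeds in $\Isom\H^\infty$, and Corollary
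\ref{cor:limit} follows.

Since $X_E$ has bounded valence, there is $c$ such that a ball of radius $r\ge1$
contains at most $e^{cr}$ points of $Y$. In particular the critical exponent is
finite. By stability of quasi-geodesics, $Y$ is quasi-convex. So there is $c'$ with
the following property: if an element of $G$ moves a point $x$ by at most $r$, it
moves a nearest point of $Y$ to $x$ by at most $r+c'$. This gives uniform
properness.

Every automorphism of $X_E$ is semisimple, because $X_E$ has finitely many shapes
of cells \cite{Bri}. An element of $G$ that fixes a point of $X_E$ has finite order.
Any other element has an axis in $X_E$, so it is loxodromic in $\H^\infty$. This
proves point 1.

Finally, the limit set of $G$ is a closed subset of the image of the compact
space $\partial X_E$. For each $n$, this image is covered by the shadows of balls
of fixed radius centered at the points of $Y$ at distance about $n$ from $o$. There
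are $O(e^{cn})$ such shadows, and their visual diameter is $O(e^{-n})$, see
\cite[Section 2.2]{CG}. So the Hausdorff dimension of the limit set is at most
$c$. This proves point 2 and ends the proof. \qed

\end{document}
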